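\documentclass[a4paper,UKenglish]{lipics-v2021}
\usepackage{tikz}
\nolinenumbers
\hideLIPIcs

\newcommand{\gs}{\textsc{Geodetic Set}}
\newcommand{\sumc}{\textsc{Sum Cover}}
\newcommand{\lc}{\textsc{Label Cover}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\pL}{\mathsf{left}}
\newcommand{\pR}{\mathsf{right}}
\newcommand{\pT}{\mathsf{top}}
\newcommand{\pB}{\mathsf{bottom}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\len}{len}

\title{An Approximation Dichotomy for Geodetic Set on Minor-Closed Classes}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Approximation algorithms analysis}
\keywords{Geodetic Set, planar graphs, treewidth, Label Cover, local search}

\begin{document}
\maketitle

\begin{abstract}
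A set of vertices is geodetic if the shortest paths between its members visit the whole graph, and \gs\ asks for a smallest such set. Tale [IPEC 2025] showed that bounded treewidth does not make the problem solvable in polynomial time. We prove that bounded treewidth is nevertheless exactly what makes it approximable, on every class closed under minors or topological minors. If the class has bounded treewidth, then local search is a polynomial-time approximation scheme. On every other such class, and already on planar graphs of maximum degree three, there is no polylogarithmic approximation unless $\mathsf{P}=\mathsf{NP}$, and no $n^{c/\log\log n}$-approximation, for some $c>0$, unless the ETH fails. The best published lower bound was logarithmic, even for general graphs. We also show that on planar graphs the problem is $\mathsf{W}[2]$-hard when parameterized by the solution size, and has no fixed-parameter approximation of any ratio unless $\mathsf{FPT}=\mathsf{W}[1]$.
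\end{abstract}

\section{Introduction}

The \emph{interval} $I(u,v)$ of two vertices of a graph $G$ consists of the vertices on shortest $u$--$v$ paths. Write $I(S)=\bigcup_{u,v\in S}I(u,v)$. A set $S$ is \emph{geodetic} if $I(S)=V(G)$, and $g(G)$ denotes the least size of a geodetic set. The \gs\ problem, which goes back to Harary, Loukakis, and Tsouros~\cite{HLT93}, is to find a geodetic set of size $g(G)$.

Together with \textsc{Metric Dimension}, it is a main test case for whether graph structure helps with problems defined by distances. For a local problem such as \textsc{Dominating Set}, structure helps a great deal. That problem is solvable exactly on graphs of bounded treewidth, and on planar graphs it has a polynomial-time approximation scheme (PTAS) and is fixed-parameter tractable~\cite{Baker94,book}. For the two metric problems, the first of these statements fails. Li and Pilipczuk~\cite{LP22} proved that \textsc{Metric Dimension} is $\mathsf{NP}$-hard at constant pathwidth. Kellerhals and Koana~\cite{KK22} proved that \gs\ is $\mathsf{W}[1]$-hard for the combination of pathwidth, feedback vertex set number, and solution size. Tale~\cite{Tale25} then showed that it is $\mathsf{NP}$-hard at pathwidth $17$ and feedback vertex set number $13$.

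This leaves the question of which structure, if any, allows us to compute a nearly optimal geodetic set. For general graphs, the published bounds on the approximation ratio are $\Omega(\log n)$ and $\calO(n^{1/3}\log n)$, both due to Chakraborty et al.~\cite{CFGGR20}. For planar graphs, the published hardness results that we know of concern only exact computation. We answer the question for all minor-closed classes, and for some others.

\begin{theorem}\label{thm:main}
Let $\calC$ be a class of graphs that is closed under topological minors, or that is defined by finitely many forbidden subgraphs.
\begin{enumerate}
\item If $\calC$ has bounded treewidth, then \gs\ admits a PTAS on $\calC$.
\item Otherwise, all lower bounds in Theorems~\ref{thm:approx} and~\ref{thm:param} hold on $\calC$. In particular, \gs\ has no polylogarithmic approximation on $\calC$ unless $\mathsf{P}=\mathsf{NP}$.
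\end{enumerate}
\end{theorem}

The main part of the proof is a reduction to planar graphs. A \emph{grid graph} is a finite induced subgraph of the square lattice, so it is planar and bipartite. A graph is \emph{subcubic} if its maximum degree is at most three.

\begin{theorem}\label{thm:approx}
Fix an integer $\gamma$. On $n$-vertex subcubic grid graphs of girth at least $\gamma$, \gs\ has no polynomial-time approximation with ratio
\begin{enumerate}
\item $\log^c n$, for any constant $c$, unless $\mathsf{P}=\mathsf{NP}$;
\item $2^{\log^{1-\varepsilon}n}$, for any constant $\varepsilon>0$, unless $\mathsf{NP}$ has quasi-polynomial-time algorithms;
\item $n^{c/\log\log n}$, for some constant $c>0$, unless the ETH fails.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:param}
On the same graphs, deciding whether $g(G)\le k$ is $\mathsf{W}[2]$-hard parameterized by $k$. For all computable functions $f$ and $h$, one cannot distinguish $g(G)\le k$ from $g(G)>h(k)$ in time $f(k)\cdot n^{\calO(1)}$ unless $\mathsf{FPT}=\mathsf{W}[1]$, nor in time $f(k)\cdot n^{o(k)}$ unless the ETH fails.
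\end{theorem}

Theorem~\ref{thm:approx} improves the logarithmic lower bound for general graphs to an almost polynomial one. It also separates \gs\ from \textsc{Metric Dimension}, which has an $\calO(\log n)$-approximation on all graphs~\cite{KRR96}. The positive half of the dichotomy extends to dense graphs.

\begin{theorem}\label{thm:ptas}
For every $\varepsilon\in(0,1]$, local search finds a geodetic set of size at most $(1+\varepsilon)g(G)$. It takes time $n^{\calO(w/\varepsilon)}$ on graphs of treewidth $w\ge1$, and time $n^{f(w)/\varepsilon}$ on graphs of clique-width $w$, for a computable function $f$.
\end{theorem}

The error $\varepsilon$ cannot be removed, by~\cite{Tale25}. A running time of $f(w,\varepsilon)\cdot n^{\calO(1)}$ is also unlikely, since taking $\varepsilon=1/(k+1)$ would solve the $\mathsf{W}[1]$-hard problem of~\cite{KK22}.

\subparagraph*{Related Work.}
\gs\ is $\mathsf{NP}$-hard on planar graphs~\cite{CFGGR20}, on subcubic partial grids~\cite{CGR23}, and on interval graphs~\cite{CDFGL26}. It is solvable in polynomial time on outerplanar graphs~\cite{Mez18} and on solid grids~\cite{CGR23}. Davot et al.~\cite{DIT21} extended the logarithmic lower bound to subcubic bipartite graphs of large girth. On general graphs, $\mathsf{W}[2]$-hardness follows from a reduction of Dourado et al.~\cite{DPRS10}, as noted in~\cite{KK22}. The problem is fixed-parameter tractable for clique-width plus diameter~\cite{KK22}, and its dependence on treewidth is double exponential even when the diameter is bounded~\cite{FGKLMST24}. For the related problem of monitoring edge-geodetic sets, Bil\`o et al.~\cite{BCL26} recently gave approximation algorithms on minor-free graphs and on graphs of bounded treewidth.

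We use several known ideas. The reductions in~\cite{KK22,Tale25} encode numbers by path lengths and let forced vertices cover all but a chosen part of the graph. Weighted grids with shortcut edges come from the lower bounds of Gavoille et al.~\cite{GPPR04} and of Abboud and Dahlgaard~\cite{AD16}. Decoding lists of labels by a random choice is standard for \textsc{Min-Rep}~\cite{Kor01}. The analysis of local search follows the separator method of~\cite{CH12,MR10}. The new ingredients are a planar graph in which pairs of vertices test sums of integers, and an encoding of arbitrary binary constraints by such sums.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, and logarithms are binary. Since $g$ is additive over components, we consider only connected graphs. We have $I(u,u)=\{u\}$, and $v\in I(s,t)$ if and only if $\dist(s,v)+\dist(v,t)=\dist(s,t)$. A graph $F$ is a \emph{topological minor} of $G$ if $G$ contains a subdivision of $F$. For subcubic $F$, this is the same as being a minor of $G$.

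See~\cite{book} for tree decompositions, parameterized complexity, and the Exponential Time Hypothesis (ETH). The \emph{rank} of a partition of $V(G)$ into two sets is the rank over $\mathbb{F}_2$ of the adjacency matrix between them. A graph has \emph{rank-width} at most $w$ if its vertices can be identified with the leaves of a subcubic tree so that every tree edge defines a partition of rank at most $w$. Rank-width is at most clique-width~\cite{OS06}.

\subparagraph*{Hardness of Approximation.}
An instance $\Gamma$ of \lc\ consists of a bipartite multigraph $(X,Y,E)$ without isolated vertices, an alphabet $\Sigma$, and a nonempty relation $R_e\subseteq\Sigma\times\Sigma$ for each edge $e$. Its size is $|E||\Sigma|$. Let $x_e\in X$ and $y_e\in Y$ be the ends of $e$. A labeling $\ell\colon X\cup Y\to\Sigma$ \emph{satisfies} $e$ if $(\ell(x_e),\ell(y_e))\in R_e$. The value $\val(\Gamma)$ is the largest fraction of the edges satisfied by one labeling.

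\begin{proposition}\label{prop:lc}
\begin{enumerate}
\item \textup{\cite{DS14}} For every constant $c$, it is $\mathsf{NP}$-hard to distinguish \lc\ instances of size $s$ and value $1$ from those of value at most $(\log s)^{-c}$.
\item \textup{\cite{ALMSS98,Raz98}} Given a 3-CNF formula with $\nu$ variables and an integer $t\ge1$, one can construct in time $\nu^{\calO(t)}$ a \lc\ instance whose value is $1$ if the formula is satisfiable, and at most $2^{-t}$ otherwise.
\end{enumerate}
\end{proposition}

Let $\tau$ denote the optimum of a \textsc{Set Cover} instance of size $s$.

\begin{proposition}[\cite{book,KLM19}]\label{prop:sc}
Deciding whether $\tau\le k$ is $\mathsf{W}[2]$-hard parameterized by $k$. For computable $f$ and $h$, one cannot distinguish $\tau\le k$ from $\tau>h(k)$ in time $f(k)\cdot s^{\calO(1)}$ unless $\mathsf{FPT}=\mathsf{W}[1]$, nor in time $f(k)\cdot s^{o(k)}$ unless the ETH fails.
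\end{proposition}

\section{Hardness on Planar Graphs}

Our reductions pass through a problem that we call \sumc. A \emph{demand} is a nonempty set of pairs $(a,b)$ of positive integers, all with the same sum $a+b$. An instance $J$ is a nonempty list of demands, with the numbers written in unary. A \emph{solution} is a pair $(A,B)$ of sets of integers such that $A\times B$ intersects every demand. Its \emph{cost} is $|A|+|B|$, and $\opt(J)$ is the least cost.

\begin{proposition}\label{prop:simulate}
Fix $\gamma$. Given an instance $J$ of \sumc, one can construct in polynomial time a subcubic grid graph $G$ such that
\[
\opt(J)\le g(G)\le\opt(J)+4 .
\]
The girth of $G$, and the distance between any two of its vertices of degree three, are at least $\gamma$.
\end{proposition}

We first prove this proposition, and then reduce \lc\ and \textsc{Set Cover} to \sumc.

\subsection*{Reduction}

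We build a plane graph $W$ with edge lengths, turn it into a subcubic graph $W'$, and replace the edges of $W'$ by paths. The graph $W$ is a grid with a band of diagonals across its middle; see Figure~\ref{fig:grid}. Four vertices cover everything except the diagonals. Each diagonal represents a demand, and rows represent numbers. A vertex in the upper half and a vertex in the lower half select the diagonals whose demand contains their pair of numbers.

\medskip\noindent\textbf{Preprocessing.}
Double all numbers in $J$, which does not change the optimum. Let $U$ be the least odd integer larger than all of them. Taking all even numbers of $[U]$ on both sides shows that $\opt(J)<U$. Repeat each demand $3U^2$ times, and sort the resulting list $D(1),\dots,D(N)$ so that the corresponding sums satisfy
\[
\sigma(1)\ge\sigma(2)\ge\dots\ge\sigma(N).
\]
For $a\in[U]$ and $x\in[N]$, let $\eta_a(x)=0$ if some pair in $D(x)$ has first entry $a$, and let $\eta_a(x)=x$ otherwise. Put $\eta_a(N+1)=0$. All these values lie between $0$ and $N$.

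\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.6]
\foreach \i in {1,...,6}{
  \draw[gray] (-2.5,-3.5)--(0,-\i);
  \draw[gray] (10.5,-3.5)--(8,-\i);
  \draw (0,-\i)--(8,-\i);}
\foreach \j in {0,...,8}{
  \draw[gray] (4,0.7)--(\j,-1);
  \draw[gray] (4,-7.7)--(\j,-6);
  \draw (\j,-1)--(\j,-6);}
\foreach \j in {1,...,8}{\draw[red,thick] (\j-1,-3)--(\j,-4);}
\draw[blue,line width=2pt] (0,-2)--(4,-2)--(4,-3)--(5,-4)--(5,-5)--(8,-5);
\fill[blue] (0,-2) circle (5pt);
\fill[blue] (8,-5) circle (5pt);
\fill (-2.5,-3.5) circle (4pt) node[left] {$\pL$};
\fill (10.5,-3.5) circle (4pt) node[right] {$\pR$};
\fill (4,0.7) circle (4pt) node[above] {$\pT$};
\fill (4,-7.7) circle (4pt) node[below] {$\pB$};
\end{tikzpicture}
\caption{The shape of $W$. Spokes are grey and diagonals are red. The blue path runs from $(a,0)$ to $(U+b,N)$ through a diagonal $d_x$. It is a shortest path whenever $(a,b)\in D(x)$.}
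\label{fig:grid}
\end{figure}

\medskip\noindent\textbf{Grid and Diagonals.}
The \emph{grid vertices} of $W$ are the pairs $(i,j)$ with row $i\in[2U]$ and column $j\in\{0,\dots,N\}$. Rows $1,\dots,U$ form the \emph{upper half}, and the other rows form the \emph{lower half}. Each edge has a \emph{base length}, a \emph{surcharge}, and an orientation. The orientation is only a device for the proof: distances are always undirected. For $a,b\in[U]$, $x\in[N]$, $i\in[2U-1]$, and $0\le j\le N$, we add the following edges.
\[
\begin{array}{llcl}
\text{type}&\text{edge}&\text{base length}&\text{surcharge}\\ \hline
\text{horizontal}&(a,x-1)\to(a,x)&2&2Na+\eta_a(x+1)-\eta_a(x)\\
\text{horizontal}&(U+b,x-1)\to(U+b,x)&2&-2Nb\\
\text{vertical}&(i,j)\to(i+1,j)&2&0\\
\text{diagonal }d_x&(U,x-1)\to(U+1,x)&3&-2N\sum_{y\le x}\sigma(y)
\end{array}
\]
For fixed $x$, the surcharge of a horizontal edge is nondecreasing in $a$ in the upper half, and decreasing in $b$ in the lower half. In other words, rows become more expensive towards the middle.

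\medskip\noindent\textbf{Poles.}
Add four vertices $\pL,\pR,\pT,\pB$, called \emph{poles}. For every row $i$ and column $j$, add the \emph{spokes}
\[
\pL\to(i,0),\qquad (i,N)\to\pR,\qquad \pT\to(1,j),\qquad (2U,j)\to\pB .
\]
Each spoke has base length $\Lambda=N+2U$. The surcharge of $(i,N)\to\pR$ is minus the total surcharge of the horizontal edges in row $i$. All other spokes have surcharge $0$.

Let $H$ be one plus twice the sum of the absolute values of all surcharges. The \emph{length} $\len(e)$ of an edge $e$ is $H$ times its base length, plus its surcharge. This is a positive integer of polynomial magnitude. By the choice of $H$, the shortest paths between two vertices are obtained by minimizing first the base length and then the total surcharge.

\medskip\noindent\textbf{Vertex Gadgets.}
In the drawing of Figure~\ref{fig:grid}, the incoming edges of every vertex $v$ are consecutive around $v$. We can therefore list the edges at $v$ in cyclic order as $e_1,\dots,e_{\deg v}$, with all incoming edges first. Replace $v$ by a directed path $v_1\to\dots\to v_{\deg v}$, called its \emph{gadget}, and attach $e_i$ to $v_i$. We call $v_1$ and $v_{\deg v}$ the \emph{first} and \emph{last} vertex of the gadget. The resulting graph $W'$ is planar and subcubic.

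Let $\mu=|V(W')|$ and $K=2\mu^2$. Each edge inside a gadget gets length $1$. An edge $e$ of $W$ that now runs from $u_i$ to $v_j$ gets length $K\len(e)+j-i$, which is at least $2$.

\medskip\noindent\textbf{Subdivision.}
For an integer $\lambda\ge1$, let $G_\lambda$ be the unweighted graph obtained from $W'$ by replacing each edge of length $l$ with a path of length $\lambda l$. Shortest paths between vertices of $W'$ are the same in $W'$ and in $G_\lambda$, up to this replacement. The reduction returns $G_\lambda$ for the value of $\lambda$ chosen in Lemma~\ref{lem:lattice}.

\subsection*{Correctness}

We begin with the shortest paths of $W$. Two grid vertices are joined within the grid by a path of base length at most $2N+2(2U-1)<2\Lambda$. Hence a pole is never an internal vertex of a shortest path.

\begin{lemma}\label{lem:poles}
The shortest $\pL$--$\pR$ paths are exactly the rows, extended by their spokes. The shortest $\pT$--$\pB$ paths are exactly the columns, extended by their spokes. No shortest path that has a pole as an endpoint contains a diagonal.
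\end{lemma}
\begin{proof}
A shortest path from $\pL$ to $(i,j)$ consists of a spoke followed by grid edges, at least $j$ of which change the column. Its base length is therefore at least $\Lambda+2j$, with equality only for the path along row $i$. So that path is the only shortest one. The same argument applies to $\pR$, and, with rows and columns exchanged, to $\pT$ and $\pB$. Applying this to the subpath from a pole to the last grid vertex of a shortest path proves the last claim. It also shows that shortest paths between opposite poles are extended rows or columns. All extended rows have the same base length and total surcharge $0$, and the same holds for the extended columns.
\end{proof}

For $a,b\in[U]$ and $x\in[N]$, define
\[
F_{a,b}(x)=\sum_{y\le x}\bigl(a+b-\sigma(y)\bigr)
\qquad\text{and}\qquad
\phi_{a,b}(x)=2N\cdot F_{a,b}(x)+\eta_a(x).
\]
Since $\sigma$ is nonincreasing, the increments of $F_{a,b}$ are nondecreasing.

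\begin{lemma}\label{lem:diagonals}
If a shortest path of $W$ contains a diagonal, then its endpoints have the form $u=(a,j)$ and $v=(U+b,j')$ with $a,b\in[U]$ and $j<j'$. For such $u$ and $v$, every shortest $u$--$v$ path is directed from $u$ to $v$. Moreover, $d_x$ lies on one of these paths if and only if $x$ is a minimizer of $\phi_{a,b}$ on $\{j+1,\dots,j'\}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:poles}, both endpoints are grid vertices. Suppose that their rows differ by $\Delta_r$ and their columns by $\Delta_c$. Let the path have $c_1$ edges that change the column, $c_2$ vertical edges within a half, $c_3$ vertical edges between the halves, and $c_4\ge1$ diagonals. Comparing it with a path of horizontal and vertical edges gives
\begin{equation}\label{eq:base}
2(c_1+c_2+c_3)+c_4\le 2\Delta_c+2\Delta_r .
\end{equation}
We always have $c_1\ge\Delta_c$. If the endpoints were in the same half, then $c_2\ge\Delta_r$, contradicting~\eqref{eq:base}. So they are in different halves, $c_2\ge\Delta_r-1$, and $c_3+c_4$ is odd. Now~\eqref{eq:base} forces $c_3=0$, $c_4=1$, $c_1=\Delta_c$, and $c_2=\Delta_r-1$. Thus the path is monotone in both coordinates. Traversed from its upper endpoint, it uses a diagonal downwards and hence to the right. So it is directed and $j<j'$.

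Conversely, let $u$ and $v$ be as stated. A directed $u$--$v$ path through $d_x$ exists exactly when $j<x\le j'$, and it has base length $2\Delta_c+2\Delta_r-1$. A path without a diagonal has larger base length. The shortest $u$--$v$ paths are therefore the directed paths through a diagonal that have least surcharge.

Fix $x$. A directed $u$--$v$ path through $d_x$ has one horizontal edge entering column $y$ for each $y\in\{j+1,\dots,j'\}\setminus\{x\}$. For $y<x$ this edge lies in one of the rows $a,\dots,U$, and for $y>x$ it lies in one of the rows $U+1,\dots,U+b$. The cheapest choices are row $a$ and row $U+b$, and one path makes all these choices at once. Its surcharge is
\[
2Na(x-1-j)+\eta_a(x)-\eta_a(j+1)-2N\sum_{y\le x}\sigma(y)-2Nb(j'-x).
\]
This equals $\phi_{a,b}(x)$ plus a term that does not depend on $x$.
\end{proof}

The next lemma shows that a pair of vertices covers at most one diagonal that it is not meant to cover.

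\begin{lemma}\label{lem:minimizers}
Let $a,b\in[U]$.
\begin{enumerate}
\item If $(a,b)\in D(x)$, then $x$ minimizes $\phi_{a,b}$ on $[N]$.
\item If $x<x'$ both minimize $\phi_{a,b}$ on some interval of $[N]$, then $(a,b)\in D(x')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $F=F_{a,b}$. In the first case, the increment $a+b-\sigma(x)$ of $F$ at $x$ is zero. Earlier increments are nonpositive and later ones are nonnegative, so $x$ minimizes $F$. Also $\eta_a(x)=0$, which is the least possible value.

In the second case, recall that $F$ is integral and $0\le\eta_a<2N$. Thus $x$ and $x'$ both minimize $F$ on the interval, and $\eta_a(x)=\eta_a(x')$. It follows that
\[
0\le F(x+1)-F(x)\le F(x')-F(x'-1)\le0,
\]
so $\sigma(x')=a+b$. Since $\eta_a(x)\in\{0,x\}$ and $\eta_a(x')\in\{0,x'\}$, both values are zero. Hence $D(x')$ contains a pair with first entry $a$, and the second entry of this pair is $\sigma(x')-a=b$.
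\end{proof}

We now pass to $W'$. Contracting the gadgets maps a path of $W'$ to a walk of $W$, its \emph{projection}. Conversely, a $u$--$v$ path of $W$ has a unique \emph{lift} between any given vertices $u_i$ and $v_j$.

\begin{lemma}\label{lem:lift}
Every shortest path of $W'$ projects to a shortest path of $W$. If all shortest $u$--$v$ paths of $W$ are directed from $u$ to $v$, then each of them lifts to a directed shortest path from $u_1$ to $v_{\deg v}$.
\end{lemma}
\begin{proof}
The length of a path of $W'$ differs from $K$ times the length of its projection by less than $\mu^2$. Let $d$ be the distance from $u$ to $v$ in $W$. The lift of a shortest $u$--$v$ path has length less than $Kd+\mu^2$. A path between the same gadgets whose projection is not shortest has length more than $K(d+1)-\mu^2=Kd+\mu^2$. This proves the first claim.

Incoming edges precede outgoing edges in every gadget. Hence a directed path $P$ from $u$ to $v$ lifts to a directed path from $u_1$ to $v_{\deg v}$. The index terms telescope along this lift, so its length is $K\len(P)+\deg v-1$. Under the assumption of the second claim, all lifts of shortest $u$--$v$ paths thus have equal length. By the first claim, one of them is a shortest path, and so all of them are.
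\end{proof}

The following two lemmas give the two bounds of Proposition~\ref{prop:simulate}, for every $\lambda$.

\begin{lemma}\label{lem:forward}
$g(G_\lambda)\le\opt(J)+4$.
\end{lemma}
\begin{proof}
Let $(A,B)$ be an optimal solution; then $A,B\subseteq[U]$. Let $S$ consist of the first vertices of the gadgets of $\pL$, $\pT$, and $(a,0)$ for $a\in A$, and the last vertices of the gadgets of $\pR$, $\pB$, and $(U+b,N)$ for $b\in B$. Then $|S|\le\opt(J)+4$.

By Lemma~\ref{lem:poles}, each edge of $W$ other than a diagonal lies on a shortest $\pL$--$\pR$ or $\pT$--$\pB$ path. For each $x$, choose $(a,b)\in D(x)\cap(A\times B)$. By Lemmas~\ref{lem:diagonals} and~\ref{lem:minimizers}, the diagonal $d_x$ lies on a shortest path from $(a,0)$ to $(U+b,N)$. For all these pairs of endpoints, every shortest path is directed. By Lemma~\ref{lem:lift}, each edge of $W$ therefore lies on a directed shortest path of $W'$ from a first vertex in $S$ to a last vertex in $S$.

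These paths also contain every gadget edge $v_iv_{i+1}$. If $e_i$ is incoming at $v$, then the path through $e_i$ cannot stop at $v_i$, and it must continue to $v_{i+1}$. Otherwise $e_{i+1}$ is outgoing. The path through $e_{i+1}$ cannot start at $v_{i+1}$, and it must come from $v_i$. So every edge of $W'$ lies on a shortest path between vertices of $S$, and $S$ is geodetic in $G_\lambda$.
\end{proof}

\begin{lemma}\label{lem:backward}
$\opt(J)\le g(G_\lambda)$.
\end{lemma}
\begin{proof}
Let $S$ be a geodetic set of $G_\lambda$. Since $\opt(J)<U$, we may assume that $|S|<U$. We associate a set $\psi(s)\subseteq V(W)$ with each $s\in S$. If $s$ lies in the subdivided gadget of $v$, let $\psi(s)=\{v\}$. Otherwise $s$ is an internal vertex of the path that replaces an edge $uv$ of $W$. In that case let $\psi(s)=\{u,v\}$, and call $uv$ \emph{occupied}. Put $S^*=\bigcup_{s\in S}\psi(s)$, so that $|S^*|<2U$.

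Consider an unoccupied diagonal $d_x$. The path replacing it has an internal vertex, which lies on a shortest path $P$ between some $s,s'\in S$. Since $d_x$ is unoccupied, $P$ traverses all of it. Shorten $P$ so that it runs between its first and last vertices of $W'$. These two vertices belong to gadgets of vertices in $\psi(s)$ and $\psi(s')$. By Lemma~\ref{lem:lift}, $d_x$ lies on a shortest path of $W$ between two vertices of $S^*$.

For each pair of vertices in $S^*$, consider the diagonals on their shortest paths. If there are any, call the one of least index \emph{exceptional}. There are fewer than $2U^2$ exceptional diagonals and fewer than $U$ occupied ones. Each demand has $3U^2$ copies, so it has a copy $D(x)$ for which $d_x$ is neither exceptional nor occupied. By Lemma~\ref{lem:diagonals} and part~2 of Lemma~\ref{lem:minimizers}, there is then a pair $(a,b)\in D(x)$ such that $S^*$ meets both row $a$ and row $U+b$. All numbers in demands are even. Hence
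\[
A=\{a\in[U]\text{ even}: S^*\text{ meets row }a\},\qquad
B=\{b\in[U]\text{ even}: S^*\text{ meets row }U+b\}
\]
is a solution. Since $U$ is odd, no two of the rows counted by $A$ and $B$ are consecutive. Each set $\psi(s)$ therefore meets at most one of them, and $|A|+|B|\le|S|$.
\end{proof}

It remains to choose $\lambda$.

\begin{lemma}\label{lem:lattice}
One can find in polynomial time a polynomially bounded $\lambda\ge\gamma$ for which $G_\lambda$ is a grid graph.
\end{lemma}
\begin{proof}
The graph $G_1$ is planar and subcubic. Hence one can compute a drawing of polynomial size in which its vertices are lattice points and its edges are internally disjoint lattice paths~\cite{Val81}. Let $L\ge\gamma$ be a polynomial upper bound on the lengths of these paths. Put $r=2L$ and $\lambda=12rL=6r^2$, and enlarge the drawing by the factor $12r$. It is now an induced subgraph of the lattice, and each edge must be lengthened by an even number less than $6r^2$ to reach length $\lambda$.

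For each edge, choose one of its original unit segments. Reserve a box of height $3r$ on the middle third of the enlarged segment, above it if it is horizontal and to its right if it is vertical. Each box is at distance at least $r\ge2$ from all other boxes and segments. A box has room for $r$ rectangular detours of width $2$, separated by gaps of width $2$. A detour of height $h\le3r$ adds $2h$ to the length and keeps the subgraph induced. So we can add any even number up to $6r^2$. The result is a copy of $G_\lambda$.
\end{proof}

The girth of $G_\lambda$ and the distances between its vertices of degree three are at least $\lambda$. Lemmas~\ref{lem:forward}, \ref{lem:backward}, and~\ref{lem:lattice} thus prove Proposition~\ref{prop:simulate}.

\subsection*{Hardness of Sum Cover}

A demand is much more restricted than a constraint of \lc, since all its pairs have the same sum. We overcome this by representing a label by many numbers, namely the multiples of a prime. Any two labels can then produce every sum in one common range.

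\begin{lemma}\label{lem:lc}
Given a \lc\ instance $\Gamma$, one can compute in polynomial time a \sumc\ instance $J$ and an integer $M\ge1$ such that $\opt(J)\ge M/\sqrt{\val(\Gamma)}$, and such that $\opt(J)\le10M$ if $\val(\Gamma)=1$.
\end{lemma}
\begin{proof}
By the prime number theorem, we can find a polynomially bounded integer $p>5$ such that $[p,2p]$ contains at least $2|E||\Sigma|$ primes. Choose pairwise distinct primes $\pi(e,\alpha)$ and $\pi'(e,\alpha)$ in this range, for all $e\in E$ and $\alpha\in\Sigma$. Let $P(e,\alpha)$ and $Q(e,\alpha)$ be the sets of their respective multiples in $[5p^2]$. Each of these sets has at most $5p$ elements. One may think of each edge $e$ as holding its own copy of $x_e$ and of $y_e$.

Consider edges $e,e_1,e_2$, not necessarily distinct, with $x_{e_1}=x_e$ and $y_{e_2}=y_e$. For every such triple and every integer $z$ with $4p^2<z\le5p^2$, create the demand
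\[
D(e,e_1,e_2,z)=\Bigl\{(a,b)\in\bigcup_{(\alpha,\beta)\in R_e}P(e_1,\alpha)\times Q(e_2,\beta)\;:\;a+b=z\Bigr\}.
\]
Every $(\alpha,\beta)\in R_e$ contributes a pair to this demand. Indeed, write $\pi=\pi(e_1,\alpha)$ and $\pi'=\pi'(e_2,\beta)$, and choose $i\in[\pi']$ with $i\pi\equiv z\pmod{\pi'}$. Then $i\pi\le4p^2<z$, and $(i\pi,z-i\pi)$ is such a pair. Set $M=p|E|$.

If a labeling $\ell$ satisfies all edges, then $A=\bigcup_e P(e,\ell(x_e))$ and $B=\bigcup_e Q(e,\ell(y_e))$ form a solution of cost at most $10M$.

Conversely, let $(A,B)$ be a solution of cost $C$. Define
\[
\omega(e)=\sum_{\alpha\in\Sigma}|A\cap P(e,\alpha)|,\qquad
\omega'(e)=\sum_{\beta\in\Sigma}|B\cap Q(e,\beta)|.
\]
Since $5p^2<p^3$, a number in $[5p^2]$ has at most two prime factors that are at least $p$. Hence $\sum_e(\omega(e)+\omega'(e))\le2C$. For each $x\in X$, choose an incident edge $e(x)$ that minimizes $\omega$. For each $y\in Y$, choose an incident edge $e(y)$ that minimizes $\omega'$.

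Fix an edge $e$ with ends $x$ and $y$. The $p^2$ demands $D(e,e(x),e(y),z)$ have distinct sums, so they contain $p^2$ distinct pairs of $A\times B$. Therefore
\[
\sum_{(\alpha,\beta)\in R_e}|A\cap P(e(x),\alpha)|\cdot|B\cap Q(e(y),\beta)|\ge p^2 .
\]
In particular, $\omega(e(x))$ and $\omega'(e(y))$ are positive. Label all vertices independently: give $x$ the label $\alpha$ with probability $|A\cap P(e(x),\alpha)|/\omega(e(x))$, and give $y$ the label $\beta$ with probability $|B\cap Q(e(y),\beta)|/\omega'(e(y))$. The edge $e$ is satisfied with probability at least
\[
\frac{p^2}{\omega(e(x))\,\omega'(e(y))}\ge\frac{p^2}{\omega(e)\,\omega'(e)}\ge\frac{4p^2}{(\omega(e)+\omega'(e))^2}.
\]
Averaging over $e$ and using the convexity of $t\mapsto t^{-2}$, we obtain $\val(\Gamma)\ge4p^2/(2C/|E|)^2=M^2/C^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Apply Lemma~\ref{lem:lc} and Proposition~\ref{prop:simulate} to an instance $\Gamma$ of size $s$. We obtain a graph $G$ with $n=s^{\calO(1)}$ vertices. If $\val(\Gamma)=1$, then $g(G)\le14M$. If $\val(\Gamma)\le\delta$, then $g(G)\ge M/\sqrt\delta$. An approximation with ratio less than $1/(14\sqrt\delta)$ distinguishes the two cases.

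For the first claim, use part~1 of Proposition~\ref{prop:lc} with $\delta=(\log s)^{-2c-1}$.

For the second, use part~2 with $t=\lceil\log^d\nu\rceil$ and a constant $d>1/\varepsilon$. Then $\log n=\calO(\log^{d+1}\nu)$, so $\log^{1-\varepsilon}n=o(t)$. The approximation would decide satisfiability in quasi-polynomial time.

For the third, take $t=\lceil\sqrt\nu\rceil$. Then $\log n\le\kappa\sqrt\nu\log\nu$ for a constant $\kappa\ge1$. For large $\nu$, this gives $\log n/\log\log n\le2\kappa\sqrt\nu$. With $c=1/(8\kappa)$, the ratio $n^{c/\log\log n}$ is at most $2^{\sqrt\nu/4}<2^{t/2}/14$. The approximation would decide satisfiability in time $2^{\calO(\sqrt\nu\log\nu)}$, contradicting the ETH.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:param}]
Take a \textsc{Set Cover} instance with sets $S_1,\dots,S_m$ and optimum $\tau$. For each element $u$, create the demand $\{(i,m+1-i):u\in S_i\}$. A pair $(A,B)$ is a solution exactly when the indices $i$ with $i\in A$ and $m+1-i\in B$ form a set cover. So the optimum is $2\tau$, and Proposition~\ref{prop:simulate} gives a graph with $2\tau\le g(G)\le2\tau+4$. The two claims about approximation follow from Proposition~\ref{prop:sc}. For $\mathsf{W}[2]$-hardness, start from three disjoint copies of the instance. Then $6\tau\le g(G)\le6\tau+4$, so $\tau\le k$ if and only if $g(G)\le6k+4$.
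\end{proof}

\section{Approximation Scheme}

For an integer $q$, a \emph{$q$-step} replaces a geodetic set $L$ by a smaller geodetic set $L'$ with $|L\setminus L'|\le q$. The algorithm starts from $V(G)$ and performs $q$-steps until none is possible. A step removes at most $q$ vertices and adds fewer than $q$, so the total running time is $n^{\calO(q)}$.

The analysis exchanges part of $L$ for the corresponding part of an optimal solution. Shortest paths that leave this part are accounted for by a few additional vertices. We say that $Z\subseteq V(G)$ \emph{screens} $X\subseteq V(G)$ if
\[
X\cap I(S)\subseteq I\bigl((S\cap X)\cup Z\bigr)\qquad\text{for every }S\subseteq V(G).
\]
If $Z$ screens both $X$ and $\overline X=V(G)\setminus X$, and if $L$ and $O$ are geodetic, then
\begin{equation}\label{eq:swap}
(L\setminus X)\cup(O\cap X)\cup Z\quad\text{is geodetic.}
\end{equation}

\begin{lemma}\label{lem:screen}
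\begin{enumerate}
\item A set that contains an endpoint of every edge between $X$ and $\overline X$ screens both $X$ and $\overline X$.
\item If $(X,\overline X)$ has rank at most $\rho$ and $r=2^\rho$, then some set of at most $4(r5^r)^2$ vertices screens both $X$ and $\overline X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v\in X$ lie on a shortest path $P$ between $s,t\in S$.

For the first claim, let $Z$ be the given set. Walk along $P$ from $v$ towards $s$, and stop at the first vertex of $Z$, or at $s$ if there is none. In the latter case the walk has not left $X$. So it stops in $(S\cap X)\cup Z$. Doing the same towards $t$ gives a shortest path through $v$ with both ends in this set. The argument for $\overline X$ is symmetric.

For the second claim, it suffices to screen $X$ with $2(r5^r)^2$ vertices and take the union with such a set for $\overline X$. Let $Y$ be the set of vertices of $\overline X$ with a neighbor in $X$. Say that $y,y'\in Y$ have the same \emph{type} if $\dist(y,x)=\dist(y',x)$ for all $x\in X$.

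We bound the number of types. Group the vertices of $X$ that have neighbors in $\overline X$ by their neighborhood in $\overline X$. There are at most $r$ groups $C_i$, with neighborhoods $N_i$. Every path from $Y$ to $X$ has an edge from some $N_i$ to $C_i$, and all edges between $N_i$ and $C_i$ are present. Hence
\[
\dist(y,x)=\min_i\bigl(\dist(y,N_i)+1+\dist(C_i,x)\bigr)\qquad(y\in Y,\ x\in X).
\]
The type of $y$ is thus determined by the vector $(\dist(y,N_i))_i$. The vertices of $Y$ have at most $r$ distinct neighborhoods in $X$. Two vertices with the same neighborhood are at distance at most $2$, so their vectors differ by at most $2$ in each coordinate. There are therefore at most $r5^r$ types.

For every pair of types, possibly equal, put into $Z$ a pair of vertices of these types whose distance is as large as possible. Walk along $P$ from $v$ in both directions, stopping at the first vertex outside $X$ or at the end of $P$. We obtain $s',t'\in(S\cap X)\cup Y$ with $v\in I(s',t')$. If only one of them is in $Y$, replace it by a vertex of $Z$ of the same type. This preserves its distances to $v$ and to the other end. If both are in $Y$, replace them by the pair $s'',t''$ chosen for their types. Then
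\[
\dist(s'',v)+\dist(v,t'')=\dist(s',t')\le\dist(s'',t''),
\]
so $v\in I(s'',t'')$. In all cases $v\in I((S\cap X)\cup Z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
We first find a subcubic tree $T$, an injection $\iota\colon V(G)\to V(T)$, and a number $z$ with the following property.
\begin{quote}
$(*)$ If $T'$ is a subtree of $T$ with at most three edges leaving it, then some set of at most $z$ vertices screens both $\iota^{-1}(V(T'))$ and its complement.
\end{quote}
If $G$ has treewidth $w$, take a tree decomposition of width $w$. By duplicating bags, we may assume that its tree $T$ is subcubic and that each vertex $v$ has its own node $\iota(v)$ whose bag contains it. Suppose that $uv\in E(G)$ and that a tree edge separates $\iota(u)$ from $\iota(v)$. Some bag contains both $u$ and $v$, so one of them occurs on both sides of the tree edge, and hence in both bags at that edge. Part~1 of Lemma~\ref{lem:screen} now gives $(*)$ with $z=3(w+1)$.

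If $G$ has clique-width $w$, take a tree witnessing rank-width at most $w$. The adjacency matrix between $\iota^{-1}(V(T'))$ and its complement consists of at most three blocks, one for each edge leaving $T'$. Each block has rank at most $w$. Part~2 of Lemma~\ref{lem:screen}, with $\rho=3w$, gives $(*)$ with $z$ depending only on $w$.

Let $q=\lceil14z/\varepsilon\rceil$, let $L$ be the output of the algorithm, and let $O$ be a minimum geodetic set. If $|L|\le q$, then $L$ is minimum, since otherwise one step could replace it by $O$. So assume that $|L|>q$. Mark the nodes of $\iota(L)$ and root $T$ at a leaf.

We select a set $R$ of nodes. As long as possible, choose a deepest node whose remaining subtree contains at least $q$ marked nodes, add it to $R$, and discard that subtree. Then $|R|\le|L|/q$, and every component of $T-R$ has fewer than $q$ marked nodes. Close $R$ under lowest common ancestors, which at most doubles its size. Now each component of $T-R$ has at most one edge leaving it upwards and at most one downwards. There are at most $2|R|+1$ components. Together with the single nodes of $R$, they partition $V(T)$ into at most $3|R|+1\le7|L|/q$ subtrees. Each has at most $q$ marked nodes and at most three leaving edges.

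Let $X$ be the preimage under $\iota$ of one of these subtrees, and let $Z$ be given by $(*)$. The geodetic set in~\eqref{eq:swap} omits at most $|L\cap X|\le q$ vertices of $L$. Since no $q$-step is possible, it is not smaller than $L$. Hence $|L\cap X|\le|O\cap X|+z$. Summing over all subtrees gives
\[
|L|\le|O|+\frac{7z}{q}|L|\le|O|+\frac{\varepsilon}{2}|L|,
\]
and so $|L|\le(1+\varepsilon)|O|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first part follows from Theorem~\ref{thm:ptas}. For the second, it suffices to show that $\calC$ contains all graphs produced by Proposition~\ref{prop:simulate} for some fixed $\gamma$. We use the theorem of Robertson and Seymour~\cite{RS86} that the graphs excluding a fixed planar minor have bounded treewidth.

Suppose that $\calC$ is closed under topological minors and has unbounded treewidth. Every subcubic planar graph is a minor, and hence a topological minor, of some member of $\calC$. So $\calC$ contains all subcubic planar graphs.

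Now suppose that $\calC$ is defined by a finite set $\mathcal F$ of forbidden subgraphs and has unbounded treewidth. We follow the standard case distinction for such classes~\cite{JMOPPSL25}. If all components of some $F\in\mathcal F$ were paths or subdivided claws, then every graph with an $F$-minor would contain $F$ as a subgraph, and $\calC$ would have bounded treewidth. So each $F\in\mathcal F$ has a cycle, a vertex of degree at least four, or two vertices of degree three in one component. If $\gamma$ exceeds the order of every $F\in\mathcal F$, then none of them is a subgraph of a graph from Proposition~\ref{prop:simulate}.
\end{proof}

\section{Conclusion}

On a class closed under topological minors, \gs\ either has a PTAS or is hard to approximate within an almost polynomial factor under the ETH, and bounded treewidth decides which case occurs.

Some quantitative questions remain. Our reduction turns \lc\ soundness $\delta$ into a gap of $\Omega(1/\sqrt\delta)$ with polynomial overhead. The Projection Games Conjecture~\cite{Mos15} would therefore give $\mathsf{NP}$-hardness of approximation within $n^{c}$ on planar graphs, for some $c>0$. Is the best ratio on planar graphs smaller than on general graphs? On the algorithmic side, we have not determined whether the exponent $\calO(w/\varepsilon)$ in Theorem~\ref{thm:ptas} is optimal.

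\end{document}
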